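\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{ml}{Main Lemma}

\numberwithin{equation}{section}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Nilpotent actions with small generators]{Fixed points of nilpotent actions on $S^2$\\ with $C^0$-small generators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a nilpotent group of $C^1$ diffeomorphisms of the unit sphere has a global fixed point if it is generated by maps that move every point by less than $1/40$. No bound on derivatives is required, and the constant does not depend on the nilpotency length. It is even enough that the generators be uniformly close to the identity on one embedded disk.
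\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Poincar\'e, every flow on a closed surface of nonzero Euler characteristic has a stationary point. Lima \cite{L} extended this to actions of $\R^n$, and Plante \cite{P} to actions of connected nilpotent Lie groups. For discrete groups, Bonatti \cite{B} showed that commuting diffeomorphisms of $S^2$ which are $C^1$-close to the identity fix a common point. Druck, Fang and Firmo \cite{DFF} obtained the same conclusion for a group of nilpotency length $k$ whose generators satisfy
\begin{equation}\label{eq:dff}
\|f-\Id\|_{C^1}\le \frac{1}{60\cdot 5^{k(k-1)/2}}\,.
\end{equation}

In the commutative case the $C^1$ smallness is known to be unnecessary. Handel \cite{H} replaced it, for two diffeomorphisms, by the vanishing of an invariant in $\Z/2\Z$, which holds for $C^0$-small maps. Franks, Handel and Parwani \cite{FHP} extended this to all abelian groups of diffeomorphisms.

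In the nilpotent case, Firmo, Rib\'on and Velasco \cite{FRV} treated plane homeomorphisms close to the identity in a Lipschitz sense. The strongest result on the sphere is due to Rib\'on \cite{R1}: a nilpotent group of orientation-preserving $C^1$ diffeomorphisms has an orbit with at most two points. A diffeomorphism $C^1$-close to the identity has no point of period two, so this gives a $C^1$ neighborhood independent of $k$. It does not give a $C^0$ neighborhood. A $C^0$-small map can exchange two points, and the dihedral $2$-groups of rotations act without fixed points and have unbounded nilpotency length.

In this paper we show that a single $C^0$ neighborhood works for all nilpotent groups.

\medskip

Let $d$ be the geodesic distance on the unit sphere $S^2$. For a homeomorphism $f$ of $S^2$ put
$$|f|=\max_{x\in S^2}d(x,f(x)),\qquad \V=\{f\in\Homeo(S^2)\ ;\ |f|<1/40\}.$$
Then $|f^{-1}|=|f|$ and $|fg|\le|f|+|g|$, and the elements of $\V$ preserve orientation. A group is \emph{locally nilpotent} if its finitely generated subgroups are nilpotent. A \emph{fixed point} of a group is a point fixed by all its elements.

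\begin{thm}\label{thm:main}
Every locally nilpotent subgroup of $\Diff^1(S^2)$ generated by elements of $\V$ has a fixed point.
\end{thm}

The set $\V$ contains all the neighborhoods \eqref{eq:dff}. Since the hypothesis involves no derivatives, it can be localized. The disk in the next theorem may be arbitrarily small, and nothing is assumed outside it.

\begin{thm}\label{thm:local}
Let $\varphi$ be a topological embedding of the closed unit disk $\mathbb D\subset\R^2$ in $S^2$, and let $\eta=1/130$. Let $G\subset\Diff^1(S^2)$ be a locally nilpotent group generated by a symmetric set $S$ such that
$$s\varphi(z)\in\varphi(\mathbb D)\quad\text{and}\quad \|\varphi^{-1}s\varphi(z)-z\|\le\eta$$
whenever $s\in S$ and $\|z\|\le 1-\eta$. Then $G$ has a fixed point in $S^2$.
\end{thm}

The other results of \cite{DFF} improve accordingly.

\begin{corol}\label{cor:two}
Let $G$ be as in Theorem \ref{thm:main} and finitely generated. If $G$ has a finite orbit with more than one point, then it has at least two fixed points.
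\end{corol}

\begin{corol}\label{cor:fol}
Let $M$ be a closed connected Riemannian manifold with diameter $\Delta$ and nilpotent fundamental group. Consider a $C^1$ foliation of $M\times S^2$ whose leaves are locally graphs of maps from $M$ to $S^2$ with differential of norm less than $1/(80\Delta)$. Then some leaf is the graph of a map $M\to S^2$.
\end{corol}

Lifting small maps to small maps of $S^2$ shows that Theorem \ref{thm:main} also holds on $\mathbb{RP}^2$. In negative Euler characteristic, Rib\'on \cite{R2} proved that nilpotent groups of $C^1$ diffeomorphisms isotopic to the identity have fixed points. Hence every closed surface of nonzero Euler characteristic has a $C^0$ neighborhood of the identity that works for all nilpotency lengths.

\medskip

The relations of a nilpotent group become long as $k$ grows, so a uniform proof cannot follow them along an orbit. We argue as follows. A group without fixed points has finite orbits arranged in a dihedral pattern. From this pattern we produce a commutator of length at most $20$ in the generators, which fixes three points and drags a large disk around a non-simple loop. This forces a periodic orbit that a commutator in a nilpotent group cannot have.

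Several ingredients are borrowed. Lifting to the plane to find fixed points comes from \cite{FHP,R1}, and Proposition \ref{prop:config} is close to the study of fixed-point-free groups in \cite{R1}. The opposition between distortion and rotation is the method of Franks and Handel \cite{FH}. That non-simple loops force dynamics goes back to Kra \cite{K}; see \cite{LT,GM} for far-reaching versions. The parity in Lemma \ref{lem:parity} is a relative of Handel's invariant.

\medskip

Two questions are not settled here.
\begin{itemize}
\item[(i)] Does Theorem \ref{thm:main} hold for homeomorphisms, as asked in \cite{DFF}? Sections 2--5 are written for homeomorphisms. Differentiability is used only to quote Rib\'on's results in Section 6.
\item[(ii)] What is the largest radius that can replace $1/40$? The group generated by two half-turns with perpendicular axes shows that it is at most $\pi$.
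\end{itemize}

Finally, nilpotency cannot be weakened to virtual nilpotency, by an example in the spirit of Lima's. Let the plane isometries act on the sphere of half-lines of $\R^3$ through their $3\times3$ matrices. A rotation of large finite order and a small nonzero translation are as close to the identity as we wish. They generate a virtually abelian group and have no common fixed point.

\section{A dihedral quotient}

We write $G_{(0)}=G$ and $G_{(j+1)}=[G,G_{(j)}]$, and we denote by $\ell$ the word length for a finite generating set. Recall that subgroups of finitely generated nilpotent groups are finitely generated. The first two lemmas are well known.

\begin{lemma}\label{lem:dist}
If $K$ is a finitely generated nilpotent group and $w\in K_{(1)}$, then $\ell(w^n)/n\to0$.
\end{lemma}

\begin{proof}
The limit $\sigma(g)=\lim\ell(g^n)/n$ exists. It satisfies $\sigma(g)\le\ell(g)$ and $\sigma(g^m)=|m|\sigma(g)$, and it is subadditive on commuting elements. We use induction on the nilpotency length, the abelian case being trivial.

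Let $C=K_{(j)}$, $j\ge1$, be the last nontrivial term of the series. It is central and generated by the commutators $[g,g']$ with $g'\in K_{(j-1)}$. These satisfy $[g,g']^{n^2}=[g^n,g'^n]$, so $\sigma$ vanishes on $C$. Given $\varepsilon>0$, the lemma for $K/C$ gives $m\geq1$ such that $w^m=gc$ with $\ell(g)\le\varepsilon m$ and $c\in C$. Hence $\sigma(w)\le\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:inv}
Let $K$ be a normal subgroup of finite index in a finitely generated nilpotent group $G$. Then $G$ acts trivially by conjugation on $\Q\otimes K/K_{(1)}$. In particular, every homomorphism $K\to\Z$ is invariant under conjugation by $G$.
\end{lemma}

\begin{proof}
An element $g\in G$ acts with finite order, since $K$ acts trivially. It acts unipotently, since $g-1$ sends the class of $k$ to that of $[g,k]$. A unipotent rational matrix of finite order is the identity.
\end{proof}

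Let $D_\infty$ be the group of maps $t\mapsto\pm t+m$ of $\R$, with $m\in\Z$. Let $D_N$ be the group they induce on $\R/N\Z$. It is dihedral of order $2N$, and it is nilpotent only if $N$ is a power of $2$.

\begin{prop}\label{prop:dihedral}
Let $\langle T\rangle$ be an infinite cyclic normal subgroup of a group $\widetilde G$. Suppose that $T$ is not central and that $G=\widetilde G/\langle T\rangle$ is finitely generated and nilpotent. Then there is a surjective homomorphism $\tau:\widetilde G\to D_\infty$ such that
\begin{itemize}
\item[(1)] $\tau(g)$ is a translation if and only if $g$ commutes with $T$;
\item[(2)] $\tau(T)$ is the translation by $N=2^n$, for some $n\ge0$.
\end{itemize}
\end{prop}

\begin{proof}
The centralizer $C$ of $T$ has index two. It is a central extension of $C/\langle T\rangle\subset G$, so it is finitely generated and nilpotent. Fix $a\notin C$, so that $aTa^{-1}=T^{-1}$, and put $M_j=\Q\otimes C_{(j)}/C_{(j+1)}$.

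We claim that $T$ is nonzero in $M_0$. If not, $M_0$ is the rational abelianization of $C/\langle T\rangle$, on which $a$ acts trivially by Lemma \ref{lem:inv}. Iterated commutators give an equivariant surjection $M_0^{\otimes(j+1)}\to M_j$, so $a$ acts trivially on every $M_j$. Let $j$ be the largest index such that $C_{(j)}$ contains a power $T^m\ne1$. Then $T^m$ is a nonzero vector of $M_j$ which $a$ sends to its opposite. This contradiction proves the claim.

Choose a homomorphism $\theta_0:C\to\Z$ with $\theta_0(T)\ne0$, and set $\theta(g)=\theta_0(g)-\theta_0(aga^{-1})$. As $a^2\in C$, we have
$$\theta(aga^{-1})=-\theta(g),\qquad\theta(a^2)=0,\qquad\theta(T)=2\theta_0(T)\ne0.$$
Dividing $\theta$ by a nonzero integer, we may assume that it is onto $\Z$ and that $N=\theta(T)>0$. For $g\in C$ define $\tau(g)(t)=t+\theta(g)$ and $\tau(ga)(t)=-t+\theta(g)$. This is a homomorphism onto $D_\infty$. It induces a surjection $G\to D_N$, so $N$ is a power of $2$.
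\end{proof}

\section{Distortion and periodic points}

We shall often use that an orientation-preserving homeomorphism of $S^2$ fixing each point of a set with at most three points is isotopic to the identity relative to that set.

In this section $Z\subset S^2$ is a set of three points, and $\mathcal H_Z$ is the group of orientation-preserving homeomorphisms that fix each of them. Give $U=S^2\setminus Z$ its complete hyperbolic metric of finite area, and write $U=\HH/\Gamma$, where $\HH$ is the Poincar\'e disk and $\Gamma$ is free of rank two. We recall some standard facts.

\begin{itemize}
\item Each $w\in\mathcal H_Z$ has a unique lift $\hat w$ to $\HH$ commuting with $\Gamma$. It is obtained by lifting any isotopy from $\Id$ to $w$ relative to $Z$, and $w\mapsto\hat w$ is a homomorphism. The lift extends continuously by the identity to the circle at infinity (see \cite{CC}).
\item Parabolic elements of $\Gamma$ are conjugate to nonzero powers of loops around the punctures, so they are nonzero in $H_1(U)$. Hence every nontrivial element of $[\Gamma,\Gamma]$ is hyperbolic.
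\item The surface $U$ has no simple closed geodesic. Hence the axis $A$ of a hyperbolic element of $\Gamma$ is crossed by $\gamma A$ for some $\gamma\in\Gamma$.
\end{itemize}

\begin{lemma}\label{lem:undist}
Let $K\subset\mathcal H_Z$ be a finitely generated group and let $w\in K$. Suppose that $\hat w(\hat y)=\omega\hat y$ for some $\hat y\in\HH$ and some hyperbolic $\omega\in\Gamma$. Then $\lim\ell(w^n)/n>0$.
\end{lemma}

\begin{proof}
Let $A$ be the axis of $\omega$, and let $\mathcal L$ be the set of geodesics $\gamma A$, $\gamma\in\Gamma$. They are the lifts of one closed geodesic. Therefore, for each $R$, the number of them meeting a closed ball of radius $R$ is bounded by a constant $C(R)$. Choose a closed half-plane bounded by each $L\in\mathcal L$, and let $\nu(x,x')$ be the number of these half-planes containing exactly one of the points $x,x'$. The function $\nu$ satisfies the triangle inequality.

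Let $k$ be a generator of $K$ or its inverse, and let $(\hat k_t)$ be the lift of an isotopy from $\Id$ to $k$ relative to $Z$. The closed geodesic is compact, so there is an $R$, which we take common to all generators, such that the maps $\hat k_t^{-1}$ move the points of every $L\in\mathcal L$ by at most $R$. If $x$ is at distance more than $R$ from $L$, the path $\hat k_t(x)$ misses $L$. Thus $\nu(x,\hat k(x))\le C(R)$ for all $x$, and
$$\nu(\hat y,\omega^n\hat y)=\nu(\hat y,\hat w^n(\hat y))\le C(R)\,\ell(w^n).$$

Now take $L\in\mathcal L$ crossing $A$. For some $j_0$ it strictly separates the points $\omega^{-j}\hat y$, $j\ge j_0$, from the points $\omega^{j}\hat y$, $j\ge j_0$. The distinct geodesics $\omega^jL$ with $j_0\le j\le n-j_0$ then separate $\hat y$ from $\omega^n\hat y$. Hence $\nu(\hat y,\omega^n\hat y)\ge n-2j_0$.
\end{proof}

We need a special case of the Poincar\'e--Birkhoff theorem of Franks \cite{Fr} and Le Calvez \cite{LC}. The general statement is also proved in \cite[\S4]{W}.

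\begin{thm}[Franks, Le Calvez]\label{thm:PB}
Let $F$ be a homeomorphism of the open annulus, isotopic to the identity, such that every essential simple closed curve meets its image. Let $\widetilde F$ be a lift to the universal cover and $T$ a generator of the deck group. If $\widetilde F$ and $T^{-2}\widetilde F$ both have fixed points, then so does $T^{-1}\widetilde F$.
\end{thm}

Three points always lie in a closed hemisphere, so we can fix $o\in S^2$ with $d(o,Z)\ge\pi/2$, and a lift $\hat o\in\HH$. For $r\le\pi/2$ the open ball $B(r)$ of radius $r$ about $o$ lies in $U$. Let $\hat B(r)$ be its lift containing $\hat o$. For $w\in\mathcal H_Z$ with $|w|<\pi/2$, define $\omega(w)\in\Gamma$ by
$$\hat w(\hat o)\in\omega(w)\hat B(\pi/2).$$
By connectedness,
\begin{equation}\label{eq:ball}
\hat w(\hat B(r))\subset\omega(w)\hat B(r+|w|)\quad\text{if }r+|w|\le\pi/2.
\end{equation}
Since the lifts commute with $\Gamma$, it follows that
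\begin{equation}\label{eq:mult}
\omega(ww')=\omega(w')\,\omega(w)\quad\text{if }|w|+|w'|<\pi/2.
\end{equation}

The next lemma says that a large ball which is almost preserved forces periodic points as a true fixed point would.

\begin{lemma}\label{lem:force}
Let $w\in\mathcal H_Z$ with $|w|<\pi/6$, and suppose that $\omega=\omega(w)$ is hyperbolic. Then $\hat w^2(\hat y)=\omega\hat y$ for some $\hat y\in\HH$.
\end{lemma}

\begin{proof}
Put $\delta=\pi/6$. Choose a homeomorphism $\beta$ compactly supported in $B(\delta)$ with $\beta(w(o))=o$, and let $v=\beta w$. The lift $\hat\beta$ is the identity outside the preimage of $B(\delta)$ and preserves each component of this preimage. Therefore
$$\hat v(\hat o)=\omega\hat o\quad\text{and}\quad\hat v(\hat B(2\delta))\subset\omega\hat B(3\delta).$$
We first prove the conclusion for $v$.

Let $\omega^\pm$ be the endpoints of the axis $A$ of $\omega$. The quotient of $\overline{\HH}\setminus\{\omega^\pm\}$ by $\langle\omega\rangle$ is a compact annulus. On it $\hat v^2$ induces a homeomorphism which is the identity on the boundary. Attach a half-open collar to each boundary circle and extend by the identity. We get a homeomorphism $F$ of an open annulus, isotopic to the identity. It has a lift $\widetilde F$ equal to $\hat v^2$ on $\HH$ and to the identity elsewhere. The deck group is generated by $\omega$. The lift $\widetilde F$ has fixed points, and $\widetilde F(\hat o)=\omega^2\hat o$.

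Choose $\gamma\in\Gamma$ such that $\gamma A$ crosses $A$. The points $\hat v^{2n}(\gamma\hat o)=\gamma\omega^{2n}\hat o$ converge to $\gamma\omega^\pm$ as $n\to\pm\infty$. So they project to an orbit of $F$ going from one boundary circle of the compact annulus to the other. The oriented geodesic $\gamma^{-1}A$ crosses $A$ in the opposite direction, and gives an orbit going the other way.

Suppose that an essential simple closed curve is disjoint from its image under $F$. It contains no fixed point, so it separates the two boundary circles. Moreover, $F$ maps one of its two sides into itself. This is incompatible with the two orbits just found. Theorem \ref{thm:PB} therefore applies, and gives $\hat y\in\HH$ with $\hat v^2(\hat y)=\omega\hat y$.

Let $y_0\in U$ be the projection of $\hat y$ and let $y_1=v(y_0)$, so that $v(y_1)=y_0$. Suppose that $w(y_i)\in B(\delta)$ for $i=0$ or $i=1$. Then $y_i\in B(2\delta)$ and $y_{1-i}=\beta w(y_i)\in B(\delta)$. Thus $y_0$ and $y_1$ have lifts $\hat y_0,\hat y_1\in\hat B(2\delta)$, and these satisfy $\hat v(\hat y_0)=\omega\hat y_1$ and $\hat v(\hat y_1)=\omega\hat y_0$. Hence $\hat v^2(\hat y_0)=\omega^2\hat y_0$. As $\hat y\in\Gamma\hat y_0$, the elements $\omega$ and $\omega^2$ are conjugate. This is impossible, because their translation lengths differ.

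So neither $w(y_0)$ nor $w(y_1)$ lies in $B(\delta)$. Then $\hat v=\hat w$ at all points over $y_0$ and $y_1$, and $\hat w^2(\hat y)=\omega\hat y$.
\end{proof}

\begin{prop}\label{prop:dependent}
Let $K\subset\mathcal H_Z$ be a finitely generated nilpotent group, and let $k,k'\in K$ satisfy $|k|+|k'|<1/4$. Then the classes of $\omega(k)$ and $\omega(k')$ in $H_1(U)\cong\Z^2$ are linearly dependent.
\end{prop}

\begin{proof}
Commuting elements of a free group are powers of a common element. So if the classes are independent, $\omega(k)$ and $\omega(k')$ do not commute. Put $w=[k,k']$. Then $|w|<1/2<\pi/6$, and by \eqref{eq:mult} the element $\omega(w)$ is a nontrivial commutator in $\Gamma$. It is therefore hyperbolic. By Lemma \ref{lem:force}, the element $w^2\in K_{(1)}$ satisfies the hypothesis of Lemma \ref{lem:undist}. This contradicts Lemma \ref{lem:dist}.
\end{proof}

\section{A linking function}

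To use Proposition \ref{prop:dependent} we must compare the classes $\omega(w)$ for different triples $Z$. Identify $S^2$ with the Riemann sphere. For a closed curve $c$ avoiding two distinct points $y,y'$, let $\wind_{y,y'}(c)$ be its winding number about $0$ in a coordinate where $y=0$ and $y'=\infty$. This number is invariant under orientation-preserving homeomorphisms. On curves avoiding three points $y,y',z$ we have
\begin{equation}\label{eq:wind}
\wind_{y,y'}=-\wind_{y',y},\qquad\wind_{y,y'}+\wind_{y',z}+\wind_{z,y}=0.
\end{equation}

Let $w$ be an orientation-preserving homeomorphism with $|w|<\pi/2$ that fixes three distinct points $y,y',z$. Choose an isotopy $(w_t)$ from $\Id$ to $w$ relative to $\{y,y'\}$. Call a point $o$ \emph{admissible} if its distances to $y$ and $y'$ exceed $|w|$. For such a point, let $c_o$ be the path $t\mapsto w_t(o)$ followed by the minimal geodesic from $w(o)$ to $o$. Define
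$$\rho_w(y,y',z)=\wind_{y,y'}(c_o)-\wind_{y,y'}\big(t\mapsto w_t(z)\big).$$

The admissible points form the intersection of two open round disks, which is nonempty and connected. So $\rho_w$ does not depend on $o$. Two isotopies lift to the universal cover of $S^2\setminus\{y,y'\}$ and end at lifts of $w$ that differ by a deck transformation. Changing the isotopy thus adds the same integer to both terms, and $\rho_w$ does not depend on it either.

Taking the isotopy relative to $Z=\{y,y',z\}$ and $o$ as in Section 3, we obtain
\begin{equation}\label{eq:rho}
\rho_w(y,y',z)=\wind_{y,y'}(\omega(w))
\end{equation}
for every ordering of $Z$.

\begin{lemma}\label{lem:equiv}
If $|w|<1/4$ and $g$ is a homeomorphism with $|g|<1/4$, then
$$\rho_{gwg^{-1}}(gy,gy',gz)=\rho_w(y,y',z).$$
\end{lemma}

\begin{proof}
Take $o$ at distance at least $\pi/2$ from $y$ and $y'$. The distances from $g(o)$ to $gy$ and $gy'$ are at least $\pi/2-2|g|>|w|+2|g|$, so $g(o)$ is admissible for $gwg^{-1}$. We use this point and the isotopy $(gw_tg^{-1})$.

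The resulting loop differs from $g(c_o)$ only in its last arc. One arc is the geodesic from $gw(o)$ to $g(o)$, and the other is the image under $g$ of the geodesic from $w(o)$ to $o$. Both lie in the closed ball of radius $|w|+|g|$ about $o$, which contains neither $gy$ nor $gy'$. Hence the two loops have the same winding number.
\end{proof}

Let $f$ be an orientation-preserving homeomorphism that exchanges two points $p,q$ and fixes two points $x,x'$. Let $T$ generate the deck group of the universal cover of $S^2\setminus\{p,q\}$. We say that $x$ and $x'$ are \emph{opposite} for $f$ if some lift of $f$ fixes a point over $x$ and agrees with an odd power of $T$ at a point over $x'$.

\begin{lemma}\label{lem:parity}
If $x,x'$ are opposite for $f$ and $|f|<1/4$, then $\rho_{f^2}(x,x',p)$ is odd.
\end{lemma}

\begin{proof}
Let $(f_t)$ be an isotopy from $\Id$ to $f$ relative to $\{x,x'\}$. For $f^2$ we use $(f_t)$ followed by $(f_tf)$. Take $o$ at distance at least $\pi/2$ from $x$ and $x'$. The loop $c_o$ for $f^2$ is homologous in $S^2\setminus\{x,x'\}$ to the sum of the loops $c_o$ and $c_{f(o)}$ for $f$. These two have the same winding number, since $o$ and $f(o)$ are both admissible for $f$. So the first term in the definition of $\rho_{f^2}(x,x',p)$ is even.

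The second term is the winding number $m$ of the closed curve formed by the paths $p_t=f_t(p)$ and $q_t=f_t(q)$. We must show that $m$ is odd. Take a coordinate $\xi$ with $x=\infty$ and $x'=0$, and let $\Sigma_t$ be the branched double cover of $S^2$ given by
$$\zeta^2=(\xi-p_t)(\xi-q_t).$$
The isotopy lifts to a continuous family of homeomorphisms $F_t:\Sigma_0\to\Sigma_t$ with $F_0=\Id$. Since $\Sigma_1=\Sigma_0$, the map $F_1$ is a lift of $f$ to $\Sigma_0$. It fixes the two points over $\infty$, which are distinguished by $\zeta/\xi=\pm1$. The points over $0$ are given by $\zeta^2=p_tq_t$, and the loop $p_tq_t$ winds $\pm m$ times about $0$. So $F_1$ exchanges them if and only if $m$ is odd.

Away from the branch points, $\Sigma_0$ is the quotient by $\langle T^2\rangle$ of the universal cover of $S^2\setminus\{p,q\}$. By hypothesis, $f$ has a lift to $\Sigma_0$ that fixes the points over $x$ and exchanges those over $x'$. A lift is determined by the image of one unbranched point, so this lift is $F_1$.
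\end{proof}

\section{The main lemma}

Let $G$ be a group of orientation-preserving homeomorphisms of $S^2$. Suppose we are given a surjective homomorphism $G\to D_N$ with kernel $K$, where $N=2^n\ge2$. Call $f\in G$ a \emph{flip} if its image reverses the orientation of $\R/N\Z$, and let $h\in D_N$ be the half-turn $t\mapsto t+N/2$. A \emph{dihedral configuration} for $G$ consists of such a homomorphism and a finite $G$-invariant set $Y$ with the following properties.
\begin{itemize}
\item[(D1)] The group $K$ fixes every point of $Y$, so that $D_N$ acts on $Y$.
\item[(D2)] Two points $p,q\in Y$ are exchanged by the flips and fixed by all other elements of $G$.
\item[(D3)] For every flip $f$ there are two points $x,x'\in Y$ which are opposite for $f$ and exchanged by $h$.
\end{itemize}

\begin{ml}
A nilpotent subgroup of $\Homeo(S^2)$ generated by finitely many elements of $\V$ has no dihedral configuration.
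\end{ml}

\begin{proof}
Suppose that such a group $G$ has one. We measure lengths with a finite symmetric generating set $S\subset\V$, so that $|g|<m/40$ if $g$ has length at most $m$, for $m\ge1$. The set $S$ contains a flip $a$.

Let $E$ be the space of real functions on the ordered triples of distinct points of $Y$, with its usual Euclidean norm. The group $D_N$, and hence $G$, acts on $E$ by linear isometries:
$$(g\cdot e)(y,y',z)=e(g^{-1}y,g^{-1}y',g^{-1}z).$$
Let $E_0\subset E$ be the subspace of functions of the form $(y,y',z)\mapsto u(y)-u(y')$. Each $k\in K$ with $|k|<\pi/2$ defines a vector $\rho_k\in E$.

\medskip
\emph{Step 1. If $k\in K$ and $g\in G$ satisfy $|k|,|g|<1/4$, then}
$$g\cdot\rho_k=\rho_{gkg^{-1}}\quad\text{and}\quad g\cdot\rho_k-\rho_k\in E_0.$$

The equality is Lemma \ref{lem:equiv}. Fix four distinct points $y,y',z,z'\in Y$. For an arbitrary $w\in K$, choose an isotopy $(w_t)$ from $\Id$ to $w$ relative to $\{y,y'\}$ and put
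$$\lambda(w)=\wind_{y,y'}\big(t\mapsto w_t(z')\big)-\wind_{y,y'}\big(t\mapsto w_t(z)\big).$$
As before, this does not depend on the isotopy, and concatenation shows that $\lambda:K\to\Z$ is a homomorphism. When $|w|<\pi/2$ we have
$$\lambda(w)=\rho_w(y,y',z)-\rho_w(y,y',z').$$
Lemma \ref{lem:inv} gives $\lambda(gkg^{-1})=\lambda(k)$. Hence $e=\rho_{gkg^{-1}}-\rho_k$ does not depend on its third argument. By \eqref{eq:wind} and \eqref{eq:rho},
$$e(y,y')=-e(y',y),\qquad e(y,y')+e(y',z)+e(z,y)=0.$$
So $e(y,y')=u(y)-u(y')$, where $u(p)=0$ and $u(y)=e(y,p)$ for $y\ne p$.

\medskip
\emph{Step 2. If $f$ is a flip of length at most $2$, then $\rho_{f^2}$ is fixed by $f$ but not by $h$.}

We have $f^2\in K$, and $f\cdot\rho_{f^2}=\rho_{f^2}$ by Step 1. With $x,x'$ as in (D3),
$$(h\cdot\rho_{f^2})(x,x',p)=\rho_{f^2}(x',x,p)=-\rho_{f^2}(x,x',p).$$
This number is nonzero by Lemma \ref{lem:parity}.

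\medskip
\emph{Step 3. There are $k_1,k_2,k_3\in K$ of length at most $4$ and $k_4\in K$ of length at most $6$ such that}
$$e_1=\rho_{k_2}-\rho_{k_1}\quad\text{and}\quad e_2=\rho_{k_4}-\rho_{k_3}$$
\emph{are linearly independent elements of $E_0$.}

Suppose first that $N\ge4$. The commutator subgroup of $D_N$ contains $t\mapsto t+2$, hence it contains $h$. Therefore $h$ acts trivially on every orbit with at most two points. By Step 2, the orbit of $\rho=\rho_{a^2}$ has at least three points. Choose $s\in S$ with $s\cdot\rho\ne\rho$. The set $\{\rho,s\cdot\rho\}$ is not invariant under $S$, so there is $g$ of length at most $2$ with $g\cdot\rho$ outside it. The three distinct vectors $\rho$, $s\cdot\rho$, $g\cdot\rho$ have the same norm, so they do not lie on a line. By Step 1 we may take
$$k_1=k_3=a^2,\qquad k_2=sa^2s^{-1},\qquad k_4=ga^2g^{-1}.$$

Suppose now that $N=2$, so that $D_N\cong(\Z/2\Z)^2$. Choose $b\in S$ such that the images of $a$ and $b$ generate $D_2$. Let $f$ be the one of $b$ and $ab$ which is a flip. The images of $a$ and $f$ also generate $D_2$. Take
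$$k_1=a^2,\qquad k_2=ba^2b^{-1},\qquad k_3=f^2,\qquad k_4=af^2a^{-1}.$$
Then $e_1=b\cdot\rho_{a^2}-\rho_{a^2}$ and $e_2=a\cdot\rho_{f^2}-\rho_{f^2}$ lie in $E_0$ by Step 1, and they are nonzero by Step 2. Since $D_2$ is abelian of exponent two, $a\cdot e_1=e_1$ and $a\cdot e_2=-e_2$. Thus $e_1$ and $e_2$ are independent.

\medskip
\emph{Step 4. Conclusion.}

Write $e_i(y,y',z)=u_i(y)-u_i(y')$. The independence of $e_1$ and $e_2$ means that the image of $(u_1,u_2):Y\to\R^2$ is not contained in an affine line. Choose $Z=\{y,y',z\}\subset Y$ whose image is not contained in a line. Then the two vectors
$$\big(e_i(y,y',z),\,e_i(y',z,y)\big)=\big(u_i(y)-u_i(y'),\,u_i(y')-u_i(z)\big),\qquad i=1,2,$$
are independent. By \eqref{eq:rho}, the classes of $\omega(k_1),\dots,\omega(k_4)$ span a subgroup of rank two of $H_1(S^2\setminus Z)$. So two of them, say those of $\omega(k_i)$ and $\omega(k_j)$, are independent.

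The lengths of $k_i$ and $k_j$ add up to at most $10$, so $|k_i|+|k_j|<1/4$. Since $K\subset\mathcal H_Z$ is finitely generated and nilpotent, this contradicts Proposition \ref{prop:dependent}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:local}}

We now bring in differentiability, through the following results \cite[Theorems 1.2--1.4]{R1}. The subscript $+$ indicates that orientation is preserved.

\begin{thm}[Rib\'on]\label{thm:ribon}
\
\begin{itemize}
\item[(1)] A nilpotent subgroup of $\Diff^1_+(S^2)$ has an orbit with at most two points.
\item[(2)] A finitely generated nilpotent subgroup of $\Diff^1_+(\R^2)$ that preserves a nonempty compact set has a fixed point.
\item[(3)] A nilpotent subgroup of $\Diff^1_+(\R^2)$ has a fixed point if one of its elements has a nonempty compact fixed point set.
\end{itemize}
\end{thm}

\begin{prop}\label{prop:config}
A finitely generated nilpotent subgroup $G$ of $\Diff^1_+(S^2)$ without fixed points has a dihedral configuration.
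\end{prop}

\begin{proof}
By Theorem \ref{thm:ribon}(1), $G$ has an orbit $\{p,q\}$ with two points. Identify the universal cover of $S^2\setminus\{p,q\}$ with $\R^2$, the deck group being generated by $T(s,t)=(s+1,t)$. Let $\widetilde G\subset\Diff^1_+(\R^2)$ be the group of all lifts of elements of $G$. A lift of $g$ commutes with $T$ if $g$ fixes $p$ and $q$, and conjugates $T$ to $T^{-1}$ if $g$ exchanges them.

Proposition \ref{prop:dihedral} gives $\tau:\widetilde G\to D_\infty$ and an induced surjection $G\to D_N$, whose flips are the elements exchanging $p$ and $q$. The group $\widetilde K=\ker\tau$ projects onto the kernel $K$ of this surjection.

Let $f$ be a flip and $\tilde f=(f_1,f_2)$ a lift of it. We claim that $\Fix(\tilde f)$ is nonempty and compact. Since $f$ exchanges the ends of the annulus, $f_2(s,t)\to\mp\infty$ as $t\to\pm\infty$, uniformly in $s$. Since $\tilde fT=T^{-1}\tilde f$, the function $f_1(s,t)+s$ is bounded on every horizontal strip of finite height. Hence $\Fix(\tilde f)$ is bounded. Moreover, on a suitably large rectangle the normal component of $\tilde f-\Id$ points inwards along all four sides. The Poincar\'e--Miranda theorem then gives a fixed point, which proves the claim.

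The image of $\langle\widetilde K,\tilde f\rangle$ under $\tau$ has order two, so this group meets $\langle T\rangle$ trivially. It is therefore isomorphic to a subgroup of $G$, hence nilpotent. By Theorem \ref{thm:ribon}(3) it has a fixed point $\tilde x$. The projection $x$ of $\tilde x$ is fixed by $K$ and $f$. If $N=1$, then $G=\langle K,f\rangle$ would fix $x$. Thus $N\ge2$.

Choose $\tilde h\in\widetilde G$ such that $\tau(\tilde h)$ is the translation by $N/2$. Put $\tilde x'=\tilde h(\tilde x)$ and let $x'$ be its projection. The elements $\tilde f\tilde h$ and $T^{-1}\tilde h\tilde f$ have the same image under $\tau$, so they agree at $\tilde x$. That is,
$$\tilde f(\tilde x')=T^{-1}\tilde x'.$$
At points over $x$ the map $\tilde f$ agrees with even powers of $T$. Hence $x'\ne x$, and $x,x'$ are opposite for $f$.

Since $K$ is normal and of finite index, the orbit $Gx$ is finite and fixed pointwise by $K$. The half-turn exchanges $x$ and $x'$. The normal subgroup $\widetilde K$ fixes both $\tilde x$ and $\tilde x'$, so the same pair is opposite for every flip in $fK$. We take for $Y$ the union of $\{p,q\}$ and one such orbit $Gx$ for each coset of flips.
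\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove slightly more: the conclusion holds for every locally nilpotent group $G$ which is generated by a set $S\subset\V$ and is topologically conjugate to a subgroup of $\Diff^1(S^2)$.

A finite subset of $S$ generates a nilpotent group of orientation-preserving maps. If this group had no fixed point, it would have a dihedral configuration by Proposition \ref{prop:config}, since both properties are invariant under topological conjugacy. This contradicts the Main Lemma. So any finitely many of the compact sets $\Fix(s)$, $s\in S$, have a common point, and therefore all of them do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\mathbb D'$ be the closed disk of radius $1-\eta$, and let $\exp:\R^2\to S^2$ be the exponential map at the north pole, which is $1$-Lipschitz. Define a continuous map $\kappa:S^2\to S^2$ by
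$$\kappa(\varphi(z))=\exp\Big(\frac{\pi z}{1-\eta}\Big)\quad\text{for }z\in\mathbb D',$$
and by sending the complement of $\varphi(\mathbb D')$ to the south pole. Then $\kappa\circ\varphi$ is Lipschitz on $\mathbb D$ with constant $\pi/(1-\eta)$.

Let $s\in S$ and $x\in S^2$. If $x$ or $s(x)$ lies in $\varphi(\mathbb D')$, the hypothesis for $s$ or $s^{-1}$ gives
$$d\big(\kappa(x),\kappa(s(x))\big)\le\frac{\pi\eta}{1-\eta}=\frac{\pi}{129}<\frac1{40}.$$
Otherwise $\kappa(x)=\kappa(s(x))$. By the Schoenflies theorem, $\kappa$ is a uniform limit of homeomorphisms. For a homeomorphism $\psi$ close enough to $\kappa$ we get $\psi S\psi^{-1}\subset\V$. The preceding proof applies to $\psi G\psi^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Theorem \ref{thm:main} gives one fixed point. Its complement is a plane containing the finite orbit, so Theorem \ref{thm:ribon}(2) gives a second one.
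\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fol}]
The foliation is transverse to the compact fibers $\{m\}\times S^2$, so it is the suspension of its holonomy $\pi_1(M)\to\Diff^1(S^2)$. The group $\pi_1(M)$ is generated by loops of length at most $2\Delta$, and the holonomy along such a loop belongs to $\V$. By Theorem \ref{thm:main} the holonomy group has a fixed point. The leaf through this point is a graph over $M$.
\end{proof}

\end{document}
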